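\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{opqn}{Open Question}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[Aldous-type results for Kawasaki dynamics]{Aldous-type spectral gap results for Kawasaki dynamics on arbitrary networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

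\begin{abstract}
Let $\mu$ be a Gibbs measure with bounded local energy, and let the spins at $x$ and $y$ attempt an exchange at rate $c_{xy}$, where $c$ is an arbitrary weighted graph. We prove that every inequality between the Dirichlet forms of the random walks on two such graphs also holds between the two exchange dynamics, up to a constant that does not depend on the graphs or their size. This is true at every temperature. In particular, the spectral gap of Kawasaki dynamics has the same order as the spectral gap $\lambda$ of one random walker whenever the mean-field dynamics has a gap of order one. For Ising models whose interaction has spectral width less than $1/2$, we obtain relaxation time of order $1/\lambda$ and, at positive density, mixing time $O(\lambda^{-1}\log n)$ on every network. On random regular graphs this gives mixing time $O(\log n)$ in the regime of Bauerschmidt, Bodineau and Dagallier.
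\end{abstract}
\maketitle

\section{Introduction}\label{intro}
A \emph{network} on $V=\{1,\dots,n\}$, $n\geq2$, is a family of rates $c_{xy}=c_{yx}\geq0$ with $c_{xx}=0$. The random walk on it has Dirichlet form and spectral gap
\[
L_c(\theta)=\sum_{x<y}c_{xy}(\theta_x-\theta_y)^2,\qquad
\lambda(c)=\min\Big\{L_c(\theta):\sum_x\theta_x=0,\ |\theta|=1\Big\}.
\]
Put a particle at each vertex, and exchange the particles at $x$ and $y$ at rate $c_{xy}$. Aldous conjectured that this process again has spectral gap $\lambda(c)$, and Caputo, Liggett and Richthammer \cite{CLR} proved it. Cesi \cite{Cesi} and Ghosh \cite{Ghosh} extended the theorem to particles with an internal state, in the groups $S_2\wr S_n$ and $G\wr S_n$ respectively.

The proof in \cite{Ghosh}, following \cite{CLR}, removes a vertex $z$ and replaces $c_{xy}$ by $c_{xy}+c_{xz}c_{yz}/\sum_wc_{zw}$. For one particle, this \emph{reduction} does not decrease the gap. For many particles, the \emph{octopus inequality} shows that it does not increase the Dirichlet form. The second step needs an equilibrium measure that is invariant under permutations of the vertices. In this article we carry the scheme over to interacting particles, for which this invariance is lost.

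\begin{defn}\label{def:gibbs}
Let $\Sigma$ be a finite set of colours, and let $\Omega\subseteq\Sigma^V$ be non-empty and invariant under permutations of $V$. A \emph{$(b,r)$-Gibbs measure} is a probability measure on $\Omega$ of the form
\[
\mu(\eta)\propto\exp\Big(\sum_{X\subseteq V,\ 1\leq|X|\leq r}\Phi_X(\eta)\Big),
\]
where $\Phi_X\geq0$ depends only on the colours in $X$, and $\sum_{X\ni x}\max\Phi_X\leq b$ for every $x$. We call $\Omega$ a \emph{slice} if it is a single orbit with more than one element.
\end{defn}
The sign condition is only a normalisation. The parameter $b$ plays the role of an inverse temperature and need not be small. The interaction may be inhomogeneous and of long range, and it need not be related to the network.

\begin{defn}[Kawasaki dynamics]\label{def:kaw}
Let $\eta^{xy}$ be $\eta$ with the colours at $x$ and $y$ exchanged. The \emph{Kawasaki dynamics} for $\mu$ on $c$ jumps from $\eta$ to $\eta^{xy}$ at rate $c_{xy}\min\{1,\mu(\eta^{xy})/\mu(\eta)\}$. On a slice, we write $\gap(\mu,c)$ for its spectral gap. The \emph{mean-field} dynamics corresponds to $c_{xy}=1/n$, and its gap is denoted by $\gap_{\rm MF}(\mu)$.
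\end{defn}
For $f:\Omega\to\mathbb R$, we set
\[
\nabla_{xy}f(\eta)=f(\eta^{xy})-f(\eta),\qquad
D_f(x,y)=\mu\big[(\nabla_{xy}f)^2\big],\qquad
\cE_c(f)=\sum_{x<y}c_{xy}D_f(x,y).
\]
Up to a factor depending on $b$, $\cE_c$ is the Dirichlet form of the Kawasaki dynamics.

Does one random walker still govern the relaxation? On boxes of $\mathbb Z^d$ under a spatial mixing condition it does, by the work of Lu and Yau \cite{LY} and of Cancrini and Martinelli \cite{CM}. Away from lattices, sharp results concern the mean-field dynamics and its variants \cite{Caputo,BCDP,BBD,KPPY}. One passes to a given graph by moving particles along paths, as in the moving particle lemma of Spohn and Yau \cite{SY}. This loses a factor depending on the lengths and the congestion of the paths, and the factor is unbounded even on expanders. For example, Bauerschmidt, Bodineau and Dagallier \cite{BBD} proved that Kawasaki dynamics on random regular graphs of large degree mixes fast beyond the tree uniqueness threshold, but their bound loses powers of $\log n$ in this step. Our main theorem removes the loss on all networks and at all temperatures.

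\begin{thm}\label{thm:main}
For all $b\geq0$ and $r\geq1$ there is a constant $C=C(b,r)$ with the following property. Let $\mu$ be a $(b,r)$-Gibbs measure, and let $c,c'$ be networks on $V$ such that $L_{c'}(\theta)\leq L_c(\theta)$ for all $\theta\in\mathbb R^V$. Then
\[
\cE_{c'}(f)\leq C\,\cE_c(f)\qquad\text{for all }f:\Omega\to\mathbb R.
\]
\end{thm}

\begin{cor}\label{cor:main}
Let $\mu$ be a $(b,r)$-Gibbs measure and let $c$ be connected. With $C=C(b,r)$, the following hold.
\begin{enumerate}
\item $\displaystyle\frac1n\sum_{x<y}D_f(x,y)\leq\frac{C}{\lambda(c)}\,\cE_c(f)$.
\item $D_f(x,y)\leq C\,R_{\rm eff}(x,y)\,\cE_c(f)$, where $R_{\rm eff}$ is the effective resistance in $c$.
\item On a slice, $C^{-1}\lambda(c)\gap_{\rm MF}(\mu)\leq\gap(\mu,c)\leq e^{6b}\lambda(c)$.
\end{enumerate}
\end{cor}
By part (1), every Poincar\'e or logarithmic Sobolev inequality for the mean-field dynamics transfers to every network at the cost of one factor $\lambda(c)$. Part (2) extends Chen's moving particle lemma \cite{Chen} from product measures to Gibbs measures.

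We apply these results to the Ising model with $k$ plus spins, $1\leq k\leq n-1$:
\begin{equation}\label{eq:ising}
\mu(\sigma)\propto\exp\Big(\sum_{x<y}J_{xy}\sigma_x\sigma_y+\sum_xh_x\sigma_x\Big),\qquad \sigma\in\{\pm1\}^V,\quad\sum_x\sigma_x=2k-n.
\end{equation}
Here $J$ is symmetric with zero diagonal. This is a $(b,2)$-Gibbs measure as soon as $2|h_x|+2\sum_y|J_{xy}|\leq b$ for all $x$. The \emph{spectral width} of $J$ is the difference between the largest and smallest values of $\theta\cdot J\theta$ over unit vectors $\theta$ with $\sum_x\theta_x=0$. The mixing time $t_{\rm mix}$ is the worst-case time needed to reach total variation distance $1/4$.

\begin{thm}\label{thm:ising}
Let $\mu$ be given by \eqref{eq:ising}, with $b$ as above and with spectral width at most $\delta<1/2$. Let $c$ be any connected network.
\begin{enumerate}
\item For every $k$, we have $C^{-1}\lambda(c)\leq\gap(\mu,c)\leq C\lambda(c)$, where $C=C(b,\delta)$.
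\item If $\varepsilon\leq k/n\leq1-\varepsilon$, then $t_{\rm mix}\leq C\lambda(c)^{-1}\log n$, where $C=C(b,\delta,\varepsilon)$.
\end{enumerate}
\end{thm}

Friedman's theorem \cite{Fri} states that, with high probability, all non-trivial adjacency eigenvalues of a random $d$-regular graph have modulus at most $2\sqrt{d-1}+o(1)$. Taking $c$ to be the adjacency matrix and $J=\beta c$, we obtain the following improvement of \cite{BBD}.

\begin{cor}\label{cor:rrg}
Fix $d\geq3$, $|\beta|<1/(8\sqrt{d-1})$ and $\varepsilon>0$. With high probability, the nearest-neighbour Kawasaki dynamics of the Ising model on a random $d$-regular graph has spectral gap of order $1$ for every $k$, and mixing time $O(\log n)$ whenever $\varepsilon\leq k/n\leq1-\varepsilon$.
\end{cor}
Both orders are those of the non-interacting case $\beta=0$.

Let us describe the proof of Theorem \ref{thm:main}. An Edwards--Sokal coupling \cite{ES} produces a random set $A$ of vertices on which the colours are exactly exchangeable. We apply the reduction of \cite{CLR,Ghosh} to all vertices outside $A$. This preserves the one-particle hypothesis, and it remains to bound the energy of the reduced network. That bound is Proposition \ref{prop:octopus}, an octopus inequality for Gibbs measures that holds on average over $A$.

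We also need the theorem for exchangeable measures. That case goes back to the comparison inequality of Alon and Kozma \cite{AK} and to a conjecture of Hermon and Salez \cite{HS}; see also the recent preprint \cite{Alon}. We give a short self-contained proof of it, but our claim of novelty concerns interacting measures.

\emph{The article is arranged as follows. Section \ref{sec:prelim} collects the facts that we quote. Section \ref{sec:exch} treats exchangeable measures. Theorem \ref{thm:main} and Corollary \ref{cor:main} are proved in Section \ref{sec:main}, and Theorem \ref{thm:ising} in Section \ref{sec:ising}. Section \ref{sec:examples} gives two examples that limit the size of the constant, and two open questions.}

\section{Notation and preliminaries}\label{sec:prelim}
\subsection{Network reduction}
Let $c$ be connected, put $c(z)=\sum_yc_{zy}$, and let $\emptyset\neq A\subseteq V$. The \emph{weight} of a walk $\gamma=(z_0,\dots,z_m)$, $m\geq1$, is
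\[
w(\gamma)=\prod_{i=1}^mc_{z_{i-1}z_i}\Big/\prod_{i=1}^{m-1}c(z_i).
\]
We call $z_1,\dots,z_{m-1}$ the \emph{interior} vertices of $\gamma$. For distinct $x,y\in A$, let $c^A_{xy}$ be the total weight of the walks from $x$ to $y$ that have no interior vertex in $A$. This defines the \emph{reduced network} $c^A$ on $A$. When $A=V\setminus\{z\}$, it is the reduction recalled in the introduction. Expanding the Schur complement of the Laplacian in a Neumann series gives the standard identity
\begin{equation}\label{eq:schur}
L_{c^A}(\theta)=\min\{L_c(\tilde\theta):\tilde\theta\in\mathbb R^V,\ \tilde\theta|_A=\theta\}.
\end{equation}

\begin{lem}\label{lem:reduce}
If $L_{c'}\leq L_c$, then $L_{c'|_A}\leq L_{c^A}$, where $c'|_A$ keeps only the edges inside $A$.
\end{lem}
\begin{proof}
For the minimiser in \eqref{eq:schur}, we have $L_{c'|_A}(\theta)\leq L_{c'}(\tilde\theta)\leq L_c(\tilde\theta)=L_{c^A}(\theta)$.
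\end{proof}

\subsection{Dirichlet forms and entropy}
If $\eta,\eta'\in\Omega$ differ at no more than $j$ vertices, then Definition \ref{def:gibbs} gives
\begin{equation}\label{eq:ratio}
\mu(\eta')\leq e^{jb}\mu(\eta).
\end{equation}
Hence the Dirichlet form $\cD_c$ of the Kawasaki dynamics satisfies
\begin{equation}\label{eq:dirichlet}
\tfrac12e^{-2b}\cE_c\leq\cD_c\leq\tfrac12\cE_c .
\end{equation}

We write $\Ent_\nu g=\nu(g\log g)-\nu(g)\log\nu(g)$, and $\KL$ for relative entropy. For $u\in\mathbb R^V$, let $\nu^u$ be the probability measure proportional to $e^{u\cdot\eta}$ on $\{\eta\in\{0,1\}^V:\sum_x\eta_x=k\}$. We identify $\eta$ with its set of ones. The following results are used only in Section \ref{sec:ising}.
\begin{itemize}
\item[(F1)] \cite{ALOV} If $S$ is obtained from a sample of $\nu^u$ by deleting a uniformly chosen element, then $\Var_{\nu^u}f\leq k\,\E\Var(f\mid S)$. This is the bound $1/k$ on the gap of the down-up walk of a strongly log-concave measure.
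\item[(F2)] \cite{BE} If a probability measure on $\mathbb R^n$ has density $e^{-W}$ with $\nabla^2W\geq aI$, $a>0$, then $\Ent G\leq\frac1{2a}\E[|\nabla G|^2/G]$ for smooth positive $G$.
\item[(F3)] \cite[Theorem A.1]{DSC} Let $p=e^u/(1+e^u)$ and $q\in[0,1]$. The relative entropy of Bernoulli$(q)$ with respect to Bernoulli$(p)$ is at most
\[
(2+|u|)\big(\sqrt{q(1-p)}-\sqrt{(1-q)p}\big)^2 .
\]
The sharp constant is $u\coth(u/2)$, which is at most $2+|u|$.
\item[(F4)] \cite{Hoe} The mean of a sample of size $m$, drawn without replacement from numbers in $[0,1]$, deviates from its expectation by more than $t$ with probability at most $2e^{-2mt^2}$. In particular, its fourth central moment is $O(m^{-2})$.
\end{itemize}

\section{The exchangeable case}\label{sec:exch}
Let $A$ be a finite set, and give $\mathbb C^{\Sigma^A}$ the inner product of counting measure. For $e=\{x,y\}$, let $\tau_eF(\eta)=F(\eta^{xy})$. For a network $c$ on $A$, put $\Delta_c=\sum_ec_e(1-\tau_e)$. The goal of this section is the following statement.

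\begin{prop}\label{prop:exch}
There is an absolute constant $C_0$ such that $L_{c'}\leq L_c$ implies $\Delta_{c'}\leq C_0\Delta_c$.
\end{prop}

We use a maximum principle on product vectors. For unit vectors in a complex Hilbert space, put $d(\psi,\psi')^2=1-|\langle\psi,\psi'\rangle|^2$. The next lemma is a quantitative form of the known fact that a symmetric complex trilinear form attains its norm only at collinear vectors \cite{CR}.

\begin{lem}\label{lem:tri}
There is an absolute constant $\kappa>0$ with the following property. If $S$ is a symmetric complex trilinear form of norm at most $1$, and $\psi_1,\psi_2,\psi_3$ are unit vectors, then
\[
|S(\psi_1,\psi_2,\psi_3)|\leq1-\kappa\sum_{i<j}d(\psi_i,\psi_j)^2.
\]
\end{lem}
\begin{proof}
We first claim that there is $\kappa_0>0$ such that
\begin{equation}\label{eq:kappa0}
\re\big[S(u,u,w)+S(v,v,w)\big]\leq2-\kappa_0
\end{equation}
for all such $S$, all orthonormal $u,v$ and all unit $w$. We may work in $\mathbb C^3$. By compactness, it is enough to rule out $S(u,u,w)=S(v,v,w)=1$.

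Suppose these equalities hold. A linear functional of norm at most $1$ that equals $1$ at a unit vector is the inner product with that vector. Hence $S(v,u,w)=\langle v,u\rangle=0$, and so $S(s,s,w)=1$ for $s=(u+v)/\sqrt2$. It follows that $S(u,u,\cdot)$, $S(v,v,\cdot)$ and $S(s,s,\cdot)$ all equal $\langle\cdot,w\rangle$, which forces $S(u,v,\cdot)=0$. Therefore $\langle u,w\rangle=S(v,v,u)=0$.

The polynomial $t\mapsto S(u+tw,u+tw,u+tw)$ now has linear coefficient $3$, and has modulus at most $(3/2)^{3/2}$ on the circle $|t|=1/\sqrt2$. Cauchy's estimate gives $3\leq3\sqrt3/2$. This is false, so \eqref{eq:kappa0} holds.

Suppose that $d(\psi_1,\psi_2)>0$. After changing phases, we have $\langle\psi_1,\psi_2\rangle=\cos2\alpha$ with $0<\alpha\leq\pi/4$, and $S(\psi_1,\psi_2,\psi_3)\geq0$. Then $\psi_1$ and $\psi_2$ are of the form $u\cos\alpha\pm iv\sin\alpha$ with $u,v$ orthonormal. By \eqref{eq:kappa0},
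\begin{align*}
S(\psi_1,\psi_2,\psi_3)&=\cos^2\alpha\;S(u,u,\psi_3)+\sin^2\alpha\;S(v,v,\psi_3)\\
&\leq(\cos^2\alpha-\sin^2\alpha)+(2-\kappa_0)\sin^2\alpha
\leq1-\tfrac{\kappa_0}4\,d(\psi_1,\psi_2)^2 .
\end{align*}
The final bound is trivial when $d(\psi_1,\psi_2)=0$. Averaging over the three pairs proves the lemma with $\kappa=\kappa_0/12$.
\end{proof}

For a three-element set $B\subseteq A$, let $\Pi_B$ be the average of the six permutations of $B$, acting on $\mathbb C^{\Sigma^A}$.

\begin{lem}\label{lem:max}
Given weights $t_B\geq0$ on the three-element subsets of $A$, put
\[
H=\sum_Bt_B(1-\Pi_B),\qquad \hat c_e=\sum_{B\supset e}t_B .
\]
If a network $a$ satisfies $L_a\leq L_{\hat c}$, then $\Delta_a\leq(2/\kappa)H$.
\end{lem}
\begin{proof}
Let $F\neq0$ be an eigenvector of the self-adjoint operator $(2/\kappa)H-\Delta_a$, with eigenvalue $s$. Regard $F$ as the multilinear form
\[
F[\psi]=\sum_\eta F(\eta)\prod_{x\in A}\psi_x(\eta_x),\qquad\psi_x\in\mathbb C^\Sigma.
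\]
Permutations of $A$ act by permuting its arguments. Choose unit vectors $\psi_x$ that maximise $|F[\psi]|$, and rescale $F$ so that $F[\psi]=1$. Write $d_e=d(\psi_x,\psi_y)$ for $e=\{x,y\}$.

Fix all arguments outside a triple $B$. Lemma \ref{lem:tri}, applied to the symmetrisation of the remaining trilinear form, gives
\begin{equation}\label{eq:lower}
\re\,((1-\Pi_B)F)[\psi]\geq\kappa\sum_{e\subset B}d_e^2 .
\end{equation}

Next, fix all arguments outside $e=\{x,y\}$. We get a bilinear form $M$ of norm $1$ with $M(\psi_x,\psi_y)=1$. Write $\psi_y=\alpha\psi_x+u$ and $\psi_x=\bar\alpha\psi_y+v$, where $u\perp\psi_x$, $v\perp\psi_y$ and $|u|=|v|=d_e$. Maximality gives $M(u,\psi_y)=M(\psi_x,v)=0$. Thus $M(\psi_y,\psi_x)=1-d_e^2+M(u,v)$, and
\begin{equation}\label{eq:upper}
\re\,((1-\tau_e)F)[\psi]\leq2d_e^2 .
\end{equation}

Evaluating the eigenvalue equation at $\psi$ and using \eqref{eq:lower} and \eqref{eq:upper}, we obtain
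\[
s\geq2\sum_e(\hat c_e-a_e)d_e^2 .
\]
Let $P_x$ be the orthogonal projection onto $\psi_x$. Then $2d_{\{x,y\}}^2$ is the squared Hilbert--Schmidt norm of $P_x-P_y$. Applying $L_a\leq L_{\hat c}$ to the real and imaginary parts of each matrix entry of $x\mapsto P_x$ shows that $s\geq0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:exch}]
For an edge $e$, let $s_e=L_c(\one_e)$ be the total rate of the edges that share exactly one vertex with $e$. Call $e$ \emph{dominant} if $c_e>s_e$. Dominant edges are pairwise disjoint. Put $\bar c_e=\min\{c_e,s_e\}$.

\emph{Step 1: passing to triples.} For each ordered pair $(e,e')$ of edges with exactly one common vertex and with $c_e>0$, add the weight $c_ec_{e'}/\max\{c_e,s_e\}$ to the triple $e\cup e'$. Let $H$ and $\hat c$ be as in Lemma \ref{lem:max}. For a fixed $e$, the weights of the pairs $(e,e')$ sum to $\bar c_e$. Hence $\hat c\geq\bar c$.

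On the non-trivial irreducible representations of $S_3$, the operator $(1-\tau_e)+(1-\tau_{e'})$ has eigenvalues $1,3$ and $4$. It therefore dominates $1-\Pi_{e\cup e'}$. Moreover, $\max\{c_e,s_e\}\geq c(y)/2$ for $y\in e$. So for a fixed $e'$, the weights of the pairs $(e,e')$ sum to at most $2c_{e'}$ for each endpoint of $e'$. We conclude that
\begin{equation}\label{eq:H}
H\leq5\Delta_c .
\end{equation}

\emph{Step 2: the dominant edges.} For a dominant edge $e=\{x,y\}$,
\[
4c'_e\leq L_{c'}(\one_x-\one_y)\leq L_c(\one_x-\one_y)=4c_e+s_e\leq5c_e .
\]
These edges thus contribute at most $\frac54\Delta_c$ to $\Delta_{c'}$.

\emph{Step 3: the other edges.} Let $a$ and $c^\circ$ be obtained from $c'$ and $c$, respectively, by deleting the dominant edges. Write $\theta=\theta'+\theta''$, where $\theta'$ is obtained by averaging $\theta$ over each dominant edge. Put
\[
T=\sum_{e=\{x,y\}\text{ dominant}}s_e(\theta_x-\theta_y)^2,\qquad\text{so that}\qquad L_{\bar c}(\theta)=L_{c^\circ}(\theta)+T.
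\]
For a dominant edge $e=\{x,y\}$, we have $a(x)+a(y)=L_{c'}(\one_e)\leq s_e$ and $c^\circ(x)+c^\circ(y)=s_e$. Also, $\theta''=\pm(\theta_x-\theta_y)/2$ on $e$, and $\theta''$ vanishes off the dominant edges. The inequality $(\theta''_u-\theta''_v)^2\leq2(\theta''_u)^2+2(\theta''_v)^2$ then gives $L_a(\theta'')\leq T/2$ and $L_{c^\circ}(\theta'')\leq T/2$. Consequently,
\[
L_a(\theta')\leq L_c(\theta')=L_{c^\circ}(\theta')\leq2L_{c^\circ}(\theta)+T,
\]
and
\[
L_a(\theta)\leq2L_a(\theta')+2L_a(\theta'')\leq4L_{c^\circ}(\theta)+3T\leq4L_{\hat c}(\theta).
\]
Lemma \ref{lem:max} and \eqref{eq:H} give $\Delta_a\leq(40/\kappa)\Delta_c$. We may take $C_0=5/4+40/\kappa$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}
We may assume that $b>0$. We may also assume that $c$ is connected, by adding a small constant to every rate and letting it tend to zero.

Sample $\eta$ from $\mu$. Given $\eta$, declare each set $X$ \emph{open} with probability $1-e^{-\Phi_X(\eta)}$, independently. Let $\omega$ be the family of open sets, and let $A$ be the set of vertices that lie in no open set. We write $\PP$ and $\E$ for the joint law of $(\eta,\omega)$, and put $\rho=(1-e^{-b})^{1/r}<1$.

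\begin{lem}\label{lem:active}
This coupling has the following properties.
\begin{enumerate}
\item Given $\omega$ and $\eta|_{V\setminus A}$, the law of $\eta|_A$ is invariant under permutations of $A$.
\item $\PP(x,y\in A\mid\eta)\geq e^{-2b}$ for all $x,y\in V$.
\item $\PP(W\cap A=\emptyset\mid\eta)\leq\rho^{|W|}$ for all $W\subseteq V$.
\end{enumerate}
\end{lem}
\begin{proof}
The probability of $(\eta,\omega)$ is proportional to $\one_\Omega(\eta)\prod_{X\in\omega}(e^{\Phi_X(\eta)}-1)$. The product does not involve $\eta|_A$, which proves (1). Part (2) holds because the values $\Phi_X(\eta)$ over the sets containing $x$ or $y$ sum to at most $2b$.

For (3), we explore in rounds. Choose a vertex $x\in W$ that is not covered by the open sets found so far. Examine the unexamined sets containing $x$ one at a time, and stop at the first open one. Given the past, the probability that none is open is at least $e^{-b}$, and in that case $x\in A$. Otherwise the round covers at most $r$ new vertices. The event $W\cap A=\emptyset$ therefore requires that each of the first $\lceil|W|/r\rceil$ rounds finds an open set.
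\end{proof}

The reduced network $c^A$ involves long walks outside $A$. By part (3), these are exponentially unlikely. The next lemma shows that they have only polynomial cost, however large $b$ is.

\begin{lem}\label{lem:path}
Let $\chi=\log_2(6e^{3b})$. For distinct vertices $x_0,\dots,x_\ell$,
\[
D_f(x_0,x_\ell)\leq(2\ell)^\chi\sum_{i=1}^\ell D_f(x_{i-1},x_i).
\]
\end{lem}
\begin{proof}
For distinct $x,y,z$, we have $(x\,z)=(x\,y)(y\,z)(x\,y)$. This writes $\nabla_{xz}f(\eta)$ as a sum of three gradients. Each is evaluated at the image of $\eta$ under a bijection that changes at most three vertices. By the Cauchy--Schwarz inequality and \eqref{eq:ratio},
\[
D_f(x,z)\leq6e^{3b}\big(D_f(x,y)+D_f(y,z)\big).
\]
Splitting the path in half repeatedly gives the factor $(6e^{3b})^{\lceil\log_2\ell\rceil}\leq(2\ell)^\chi$.
\end{proof}

\begin{prop}[Averaged octopus inequality]\label{prop:octopus}
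Let
\[
C_1=\sum_{s,t\geq0}\rho^{\max\{s,t\}}(2s+2t+2)^\chi<\infty .
\]
Then, for every $f$,
\[
\E\Big[\sum_{x<y,\ x,y\in A}c^A_{xy}\,(\nabla_{xy}f(\eta))^2\Big]\leq C_1\,\cE_c(f).
\]
\end{prop}
\begin{proof}
Call a walk $\gamma=(z_0,\dots,z_m)$ \emph{admissible} if its endpoints are distinct and neither of them occurs as an interior vertex. Only admissible walks contribute to $c^A$. Let $R(\gamma)$ be the number of distinct interior vertices. Conditioning on $\eta$ and using Lemma \ref{lem:active}(3), we bound the left-hand side by
\[
\frac12\sum_{\gamma\text{ admissible}}w(\gamma)\,\rho^{R(\gamma)}D_f(z_0,z_m).
\]
The loop erasure of $\gamma$ has at most $R(\gamma)+1$ edges, and each of them is a step of $\gamma$. By Lemma \ref{lem:path}, the last sum is at most
\begin{equation}\label{eq:marked}
\frac12\sum_{u\neq v}D_f(u,v)\sum_{(\gamma,i):\,(z_{i-1},z_i)=(u,v)}w(\gamma)\,\rho^{R(\gamma)}(2R(\gamma)+2)^\chi .
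\end{equation}

Fix $(u,v)$. Cut $\gamma$ at its marked step into the two walks
\[
\gamma^-=(z_{i-1},z_{i-2},\dots,z_0),\qquad\gamma^+=(z_i,z_{i+1},\dots,z_m),
\]
either of which may have length zero. The pair $(\gamma^-,\gamma^+)$ determines $(\gamma,i)$. Let $P(\gamma^\pm)$ be the probability of these walks for the Markov chain with transition probabilities $c_{zz'}/c(z)$. Then
\[
w(\gamma)=c_{uv}\,P(\gamma^-)P(\gamma^+).
\]
Let $s$ and $t$ be the numbers of distinct vertices that $\gamma^-$ and $\gamma^+$ visit before their final vertices. All of these are interior vertices of $\gamma$, so
\[
\max\{s,t\}\leq R(\gamma)\leq s+t .
\]
By admissibility, $\gamma^-$ stops exactly when it first reaches its $(s+1)$st distinct vertex. For a fixed $s$, such walks from $u$ describe disjoint events, so their probabilities sum to at most $1$. The same holds for $\gamma^+$ with $t$ fixed. The inner sum in \eqref{eq:marked} is therefore at most $C_1c_{uv}$.
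\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main}}]
Condition on $\omega$ and $\eta|_{V\setminus A}$. By Lemma \ref{lem:active}(1), the conditional law of $\eta|_A$ is a mixture of uniform measures on orbits. If $O$ is an orbit, then
\[
\sum_{\eta\in O}(\nabla_{xy}f)^2=2\big\langle f\one_O,(1-\tau_{\{x,y\}})f\one_O\big\rangle .
\]
By Lemma \ref{lem:reduce}, Proposition \ref{prop:exch} applies to the networks $c'|_A$ and $c^A$. We use Lemma \ref{lem:active}(2), then Proposition \ref{prop:exch}, and then Proposition \ref{prop:octopus}:
\begin{align*}
e^{-2b}\cE_{c'}(f)&\leq\E\sum_{x<y,\ x,y\in A}c'_{xy}(\nabla_{xy}f)^2\\
&\leq C_0\,\E\sum_{x<y,\ x,y\in A}c^A_{xy}(\nabla_{xy}f)^2\leq C_0C_1\,\cE_c(f).\qedhere
\end{align*}
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{cor:main}}]
For (1), apply Theorem \ref{thm:main} with $c'_{xy}=\lambda(c)/n$. For (2), let $c'$ be the single edge $\{x,y\}$ with rate $1/R_{\rm eff}(x,y)$. In this case the original octopus inequality can replace Proposition \ref{prop:exch}. Indeed, reducing $c^A$ down to $\{x,y\}$ gives $1-\tau_{\{x,y\}}\leq R_{\rm eff}(x,y)\Delta_{c^A}$, as in \cite{Chen}. So (2) holds with the explicit constant $e^{2b}C_1$.

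The lower bound in (3) follows from (1) and \eqref{eq:dirichlet}. For the upper bound, fix a colour that occupies some but not all vertices, and let $\xi_x$ indicate this colour at $x$. Let $f=\sum_x\theta_x\xi_x$, where $\theta$ attains $\lambda(c)$. Put $p=\min_{x\neq y}\mu(\xi_x\neq\xi_y)>0$. Any pair can be moved to any other pair by permuting at most four vertices, so \eqref{eq:ratio} gives
\[
p\,(\theta_x-\theta_y)^2\leq D_f(x,y)\leq e^{4b}p\,(\theta_x-\theta_y)^2 .
\]
In particular, $\cD_c(f)\leq\frac12e^{4b}p\,\lambda(c)$.

Now condition on $\omega$, on $\eta|_{V\setminus A}$ and on the orbit of $\eta|_A$. On this orbit, $f$ minus its mean is an eigenvector of $\sum_{e\subseteq A}(1-\tau_e)$ with eigenvalue $|A|\leq n$. The variance is at least the expected conditional variance, so
\[
\Var_\mu f\geq\frac1{2n}\,\E\sum_{x<y,\ x,y\in A}(\nabla_{xy}f)^2\geq\frac{e^{-2b}p}{2n}\sum_{x<y}(\theta_x-\theta_y)^2=\frac{e^{-2b}p}2 .
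\]
Hence $\gap(\mu,c)\leq e^{6b}\lambda(c)$.
\end{proof}

\section{Proof of Theorem \ref{thm:ising}}\label{sec:ising}
By Corollary \ref{cor:main}(1), it suffices to prove suitable inequalities for the mean-field form
\[
\mathcal M_\nu(f)=\frac1n\sum_{x<y}\nu\big[(\nabla_{xy}f)^2\big].
\]
We use the occupation variables $\eta=(1+\sigma)/2$. After flipping all spins if necessary, we have $k\leq n/2$.

We begin with a Gaussian decomposition. This method is due to Bauerschmidt and Bodineau \cite{BB}. Proposition \ref{prop:gauss} is in substance contained in \cite{BBD}, and we include a proof of the form we need.

Let $Q$ be the orthogonal projection onto the vectors with zero sum, and let $j$ be the least eigenvalue of $QJQ$ on its range. Put $M=(QJQ-jQ)^{1/2}$, so that $\|M\|^2\leq\delta$. Both $\sum_x\sigma_x$ and $|Q\sigma|$ are constant on the slice. Therefore
\[
\mu(\sigma)\propto\exp\big(\tfrac12|M\sigma|^2+h'\cdot\sigma\big),\qquad h'=h+\tfrac{2k-n}{n}J\one,\qquad|h'_x|\leq b/2 .
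\]
Let $\sigma$ have law $\mu$, and let $\varphi=M\sigma+\zeta$, where $\zeta$ is an independent standard Gaussian vector. Given $\varphi$, the law of $\eta$ is $\nu_\varphi:=\nu^u$ with $u=2(h'+M\varphi)$.

\begin{prop}\label{prop:gauss}
For $g\geq0$ and for real $f$,
\[
\Ent_\mu g\leq\frac{\E\Ent_{\nu_\varphi}g}{1-2\delta},\qquad\Var_\mu f\leq\frac{e^{2b}}{1-2\delta}\,\mathcal M_\mu(f).
\]
\end{prop}
\begin{proof}
Under every $\nu^u$, distinct spins have non-positive covariance, by Newton's inequalities for the elementary symmetric polynomials. The covariance matrix of $\sigma$ also has zero row sums and diagonal entries at most $1$. Hence
\begin{equation}\label{eq:cov}
\Cov_{\nu^u}(\sigma)\leq2I\qquad\text{for all }u .
\end{equation}
The negative logarithm of the density of $\varphi$ has Hessian $I-M\Cov_{\nu_\varphi}(\sigma)M\geq(1-2\delta)I$.

We may assume $g>0$. Put $G(\varphi)=\nu_\varphi(g)$ and $\nu'=g\nu_\varphi/G$. Then $\nabla G=G\,Mv$, where $v=\nu'(\sigma)-\nu_\varphi(\sigma)$. Since \eqref{eq:cov} holds for all fields,
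\[
\log\nu_\varphi\big(e^{t\cdot(\sigma-\nu_\varphi(\sigma))}\big)\leq|t|^2\qquad\text{for all }t\in\mathbb R^V.
\]
The variational formula for entropy, with $t=v/2$, yields $|v|^2\leq4\KL(\nu'\|\nu_\varphi)$. Thus $|\nabla G|^2/G\leq4\delta\Ent_{\nu_\varphi}g$. By (F2),
\[
\Ent_\mu g=\E\Ent_{\nu_\varphi}g+\Ent G\leq\Big(1+\frac{2\delta}{1-2\delta}\Big)\E\Ent_{\nu_\varphi}g ,
\]
which is the first inequality.

Taking $g=1+tf$ and letting $t\to0$ gives the same inequality for variances. With $S$ as in (F1), it follows that
\[
(1-2\delta)\Var_\mu f\leq k\,\E\Var(f\mid\varphi,S)\leq k\,\E\Var(f\mid S).
\]
We have $k\,\PP(S)=\sum_{x\notin S}\mu(S\cup x)$. By \eqref{eq:ratio}, the conditional probability of $S\cup y$ given $S$ is at most $e^{2b}/(n-k+1)\leq2e^{2b}/n$. Therefore
\[
k\,\E\Var(f\mid S)\leq\frac{e^{2b}}n\sum_S\sum_{x,y\notin S}\mu(S\cup x)\big(f(S\cup x)-f(S\cup y)\big)^2=e^{2b}\mathcal M_\mu(f).\qedhere
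\]
\end{proof}

Part (1) of Theorem \ref{thm:ising} follows from this proposition, Corollary \ref{cor:main} and \eqref{eq:dirichlet}.

For part (2), we prove a logarithmic Sobolev inequality with an additive error of order $\log n$. It requires the fields to be bounded only on average, which is what the Gaussian decomposition provides. The proof reveals the vertices one at a time, in the spirit of the entropy methods of Lu and Yau \cite{LY} and Morris \cite{Morris}.

\begin{lem}\label{lem:defect}
Suppose that $\varepsilon\leq k/n\leq1-\varepsilon$ and $|u|^2\leq\Theta n$. There is $C=C(\varepsilon,\Theta)$ such that $\nu=\nu^u$ satisfies
\[
\Ent_\nu(f^2)\leq C\mathcal M_\nu(f)+C\log n\cdot\nu(f^2)\qquad\text{for all }f.
\]
\end{lem}
\begin{proof}
We may assume that $f\geq0$ and $\nu(f^2)=1$. Put $\nu'=f^2\nu$. In this proof, $D_f$ is taken with respect to $\nu$, and all constants depend only on $\varepsilon$ and $\Theta$.

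\emph{Step 1: a product reference measure.} Adding a constant to $u$ does not change $\nu$. Choose this constant so that the numbers $p_x=e^{u_x}/(1+e^{u_x})$ sum to $k$. The constant is bounded, because originally $|u_x|\leq\sqrt{2\Theta/\varepsilon}$ at all but $\varepsilon n/2$ vertices. After the shift, we still have $|u|^2\leq Cn$, and $|u_x|\leq C$ at half of the vertices at least. Since $\sum_yp_y=\sum_y\eta_y$, every $\eta$ in the slice satisfies
\begin{equation}\label{eq:Ubar}
\bar U:=\frac1n\sum_yp_y(1-\eta_y)=\frac1n\sum_y(1-p_y)\eta_y\geq\frac1{2n}\sum_y\min\{p_y,1-p_y\}\geq a
\end{equation}
for a constant $a\in(0,1)$. Let $\pi$ be the product measure with means $p_x$. As $\nu$ is $\pi$ conditioned on the slice,
\[
\Ent_\nu(f^2)=\KL(\nu'\|\nu)\leq\KL(\nu'\|\pi).
\]

\emph{Step 2: the chain rule.} Sample $\eta$ from $\nu'$, and independently order $V$ uniformly at random. For $1\leq m\leq n$, let $R$ be the set of the last $m$ vertices. Let $\cF$ be generated by $R$ and $\eta|_{V\setminus R}$. Put
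\[
q_x=\PP(\eta_x=1\mid\cF),\qquad T_x=\sqrt{q_x(1-p_x)}-\sqrt{(1-q_x)p_x}.
\]
The chain rule for relative entropy and (F3) give
\begin{equation}\label{eq:chain}
\KL(\nu'\|\pi)\leq\sum_{m=1}^nI_m,\qquad I_m=\E\Big[\frac1m\sum_{x\in R}(2+|u_x|)\,T_x^2\Big].
\end{equation}

\emph{Step 3: using the exchanges.} Let $x\neq y$, and put $s=p_x(1-p_y)$ and $s'=p_y(1-p_x)$. If $\eta_x=1$ and $\eta_y=0$, then $\nu(\eta^{xy})/\nu(\eta)=s'/s$. Hence
\[
D_f(x,y)=\Big(\frac1s+\frac1{s'}\Big)\sum_{\eta:\,\eta_x=1,\,\eta_y=0}\Big(\sqrt{s'\nu'(\eta)}-\sqrt{s\,\nu'(\eta^{xy})}\Big)^2 .
\]
The prefactor is at least $1/p_x+1/(1-p_x)\geq2+|u_x|$. Define
\[
U=\frac1m\sum_{y\in R}p_y(1-\eta_y),\qquad U'=\frac1m\sum_{y\in R}(1-p_y)\eta_y,
\]
\[
G_x=\sqrt{(1-p_x)\,\E[\eta_xU\mid\cF]}-\sqrt{p_x\,\E[(1-\eta_x)U'\mid\cF]} .
\]
Fix $R$ and $x\in R$, and sum the formula for $D_f(x,y)$ over $y\in R\setminus\{x\}$. For each value of $\eta|_{V\setminus R}$, apply the reverse triangle inequality in $\ell^2$ to the corresponding terms $(y,\eta)$. This gives
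\[
(2+|u_x|)\,\E[G_x^2\mid R]\leq\frac1m\sum_{y\in R\setminus\{x\}}D_f(x,y).
\]
Averaging over $x\in R$ and over $R$, we obtain
\begin{equation}\label{eq:G}
\E\Big[\frac1m\sum_{x\in R}(2+|u_x|)\,G_x^2\Big]\leq\frac2n\,\mathcal M_\nu(f).
\end{equation}

\emph{Step 4: comparing $G_x$ and $T_x$.} Define an $\cF$-measurable variable by
\[
\hat U=\max\Big\{a,\ \frac1{n-m}\sum_{y\notin R}p_y(1-\eta_y)\Big\},
\]
with $\hat U=a$ when $m=n$. Put $Y=\E[(U-\hat U)^2+(U'-\hat U)^2\mid\cF]$. We have $|\sqrt U-\sqrt{\hat U}|\leq|U-\hat U|/\sqrt a$, and similarly for $U'$. The conditional triangle inequality in $L^2$ then gives $|G_x-\sqrt{\hat U}\,T_x|\leq2\sqrt{Y/a}$. Thus
\[
T_x^2\leq C(G_x^2+Y).
\]
Given $\eta$, the set $R$ is a uniform $m$-element subset of $V$. So $U$, $U'$ and $\hat U$ all approximate the same number $\bar U$ of \eqref{eq:Ubar}. By (F4) and $\bar U\geq a$,
\[
(\E Y^2)^{1/2}\leq C\Big(\frac1m+\frac1{n-m+1}\Big).
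\]
The variable $\frac1m\sum_{x\in R}(2+|u_x|)$ has second moment at most $\frac1n\sum_x(2+|u_x|)^2\leq C$. By \eqref{eq:G} and the Cauchy--Schwarz inequality,
\[
I_m\leq\frac Cn\,\mathcal M_\nu(f)+C\Big(\frac1m+\frac1{n-m+1}\Big).
\]
Summing over $m$ in \eqref{eq:chain} proves the lemma.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:ising}(2)}]
The field of $\nu_\varphi$ satisfies $|u|\leq(b+1)\sqrt n+2|\zeta|$. When $|u|\leq(b+5)\sqrt n$, we apply Lemma \ref{lem:defect}. Otherwise $|\zeta|>2\sqrt n$, an event of probability at most $e^{-n/2}$. In that case we use
\[
\Ent_{\nu_\varphi}(f^2)\leq\nu_\varphi(f^2)\log\frac1{\min\nu_\varphi}\leq\nu_\varphi(f^2)\,\big(n+\sqrt n\,|u|\big).
\]
Since $\zeta$ is independent of $\sigma$, the second case contributes at most $C\mu(f^2)$ to $\E\Ent_{\nu_\varphi}(f^2)$. Also, $\E\mathcal M_{\nu_\varphi}(f)=\mathcal M_\mu(f)$. Write $\lambda=\lambda(c)$. Proposition \ref{prop:gauss}, Corollary \ref{cor:main}(1) and \eqref{eq:dirichlet} now give
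\begin{equation}\label{eq:defective}
\Ent_\mu(f^2)\leq\frac C\lambda\,\cD_c(f)+C\log n\cdot\mu(f^2).
\end{equation}

We finish by combining \eqref{eq:defective} with the spectral gap through a truncation. The same combination is used for a chain on Dyck paths in \cite{Dyck}. Let $P_t$ be the semigroup of the dynamics, and let $g_t$ be the density with respect to $\mu$ at time $t$, starting from any configuration. Then $\Ent_\mu g_0\leq(b+1)n$, and
\[
\frac{d}{dt}\Ent_\mu g_t=-\cD_c(g_t,\log g_t)\leq-4\cD_c(\sqrt{g_t})\leq-\frac{4\lambda}C\big(\Ent_\mu g_t-C\log n\big).
\]
At a time $t_1=O(\lambda^{-1}\log n)$, the density $g=g_{t_1}$ therefore has entropy $K=O(\log n)$.

Put $N=8(K+1)$, $g'=g\one_{\{g\leq e^N\}}$ and $g''=g-g'$. Since $x\log x\geq-1$, we have $\mu(g'')\leq(K+1)/N=1/8$. Also $\|g'\|_2\leq e^{N/2}$. Hence
\[
\|P_tg-1\|_1\leq\|P_tg'-\mu(g')\|_2+2\mu(g'')\leq e^{N/2-t\gap(\mu,c)}+\tfrac14 .
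\]
By part (1), this is at most $1/2$ for some $t=O(\lambda^{-1}\log n)$. The total variation distance is then at most $1/4$.
\end{proof}

\section{Examples and open questions}\label{sec:examples}
Two examples show that the constant in Theorem \ref{thm:main} cannot be removed.

First, it exceeds $1$ even without interaction. Let $c$ be the $4$-cycle with unit rates, so that $\lambda(c)=2$, and let $c'_{xy}=1/2$ for all pairs. Then $L_{c'}\leq L_c$. The configurations with two particles contain the irreducible representation of $S_4$ indexed by $(2,2)$. On it, $\Delta_c$ has eigenvalues $2$ and $6$, while $\Delta_{c'}$ is the scalar $3$. Hence $C(0,r)\geq3/2$.

Second, it must grow at least exponentially with $b$. Let $c$ be the path on $\{1,2,3,4\}$ with unit rates, and let $c'$ be the single edge $\{1,4\}$ with rate $1/3$. Again $L_{c'}\leq L_c$. Take one particle, whose position has weights $(e^b,1,1,e^b)$, and let $f$ indicate that it lies in $\{1,2\}$. Then $\cE_{c'}(f)/\cE_c(f)=e^b/3$.

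The second example suggests that hard constraints call for a geometric hypothesis.

\begin{opqn}
Consider the uniform measure on the independent sets of size $k$ in a graph of bounded degree, with particles moving along the edges. Under which conditions on the graph and on $k/n$ does Corollary \ref{cor:main}(1) hold for the allowed moves?
\end{opqn}

The spectral gap in Theorem \ref{thm:ising} is uniform in $k$, but our proof of the mixing bound uses positive density in Lemma \ref{lem:defect}.

\begin{opqn}
Does Theorem \ref{thm:ising}$(2)$ hold for all $1\leq k\leq n-1$, with a constant depending only on $b$ and $\delta$?
\end{opqn}

Finally, it is conjectured in \cite{BBD} that Kawasaki dynamics on random regular graphs mixes fast up to the tree reconstruction threshold. We do not settle this. Corollary \ref{cor:main} does show that on these graphs, at every temperature, the spectral gap of the nearest-neighbour dynamics is at least a constant times that of the mean-field dynamics.

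\begin{thebibliography}{99}
\bibitem{Alon} G. Alon, \emph{Spectral comparison on Specht modules and mixing of the interchange process}, arXiv:2610.22151.
\bibitem{AK} G. Alon and G. Kozma, \emph{Comparing with octopi}, Ann. Inst. Henri Poincar\'e Probab. Stat. 56 (2020), 2672--2685.
\bibitem{ALOV} N. Anari, K. Liu, S. Oveis Gharan and C. Vinzant, \emph{Log-concave polynomials II: high-dimensional walks and an FPRAS for counting bases of a matroid}, Ann. of Math. 199 (2024).
\bibitem{BE} D. Bakry and M. \'Emery, \emph{Diffusions hypercontractives}, S\'eminaire de Probabilit\'es XIX, Lecture Notes in Math. 1123, Springer, 1985.
\bibitem{BB} R. Bauerschmidt and T. Bodineau, \emph{A very simple proof of the LSI for high temperature spin systems}, J. Funct. Anal. 276 (2019).
\bibitem{BBD} R. Bauerschmidt, T. Bodineau and B. Dagallier, \emph{Kawasaki dynamics beyond the uniqueness threshold}, arXiv:2310.04609.
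\bibitem{BCDP} A.-S. Boudou, P. Caputo, P. Dai Pra and G. Posta, \emph{Spectral gap estimates for interacting particle systems via a Bochner-type identity}, J. Funct. Anal. 232 (2006).
\bibitem{CM} N. Cancrini and F. Martinelli, \emph{On the spectral gap of Kawasaki dynamics under a mixing condition revisited}, J. Math. Phys. 41 (2000).
\bibitem{Caputo} P. Caputo, \emph{Spectral gap inequalities in product spaces with conservation laws}, Adv. Stud. Pure Math. 39 (2004).
\bibitem{CLR} P. Caputo, T. M. Liggett and T. Richthammer, \emph{Proof of Aldous' spectral gap conjecture}, J. Amer. Math. Soc. 23 (2010), 831--851.
\bibitem{CR} D. Carando and J. T. Rodr\'iguez, \emph{Symmetric multilinear forms on Hilbert spaces: where do they attain their norm?}, Linear Algebra Appl. 563 (2019).
\bibitem{Cesi} F. Cesi, \emph{On the spectral gap of some Cayley graphs on the Weyl group $W(B_n)$}, Linear Algebra Appl. 586 (2020).
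\bibitem{Chen} J. P. Chen, \emph{The moving particle lemma for the exclusion process on a weighted graph}, Electron. Commun. Probab. 22 (2017), no. 47.
\bibitem{DSC} P. Diaconis and L. Saloff-Coste, \emph{Logarithmic Sobolev inequalities for finite Markov chains}, Ann. Appl. Probab. 6 (1996).
\bibitem{ES} R. G. Edwards and A. D. Sokal, \emph{Generalization of the Fortuin--Kasteleyn--Swendsen--Wang representation and Monte Carlo algorithm}, Phys. Rev. D 38 (1988).
\bibitem{Fri} J. Friedman, \emph{A proof of Alon's second eigenvalue conjecture and related problems}, Mem. Amer. Math. Soc. 195 (2008).
\bibitem{Ghosh} S. Ghosh, \emph{Aldous-type spectral gap results for the complete monomial group}, arXiv:2309.12154.
\bibitem{HS} J. Hermon and J. Salez, \emph{The interchange process on high-dimensional products}, Ann. Appl. Probab. 31 (2021).
\bibitem{Hoe} W. Hoeffding, \emph{Probability inequalities for sums of bounded random variables}, J. Amer. Statist. Assoc. 58 (1963).
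\bibitem{KPPY} A. Kuchukova, M. Pappik, W. Perkins and C. Yap, \emph{Fast and slow mixing of the Kawasaki dynamics on bounded-degree graphs}, APPROX/RANDOM 2024.
\bibitem{LY} S. L. Lu and H.-T. Yau, \emph{Spectral gap and logarithmic Sobolev inequality for Kawasaki and Glauber dynamics}, Comm. Math. Phys. 156 (1993).
\bibitem{Morris} B. Morris, \emph{Improved mixing time bounds for the Thorp shuffle and $L$-reversal chain}, Ann. Probab. 37 (2009).
\bibitem{SY} H. Spohn and H.-T. Yau, \emph{Bulk diffusivity of lattice gases close to criticality}, J. Stat. Phys. 79 (1995).
\bibitem{Dyck} \emph{Mixing time of a random transpositions chain on Dyck paths}, arXiv:2612.13484.
\end{thebibliography}
\end{document}
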